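\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\brick}{brick}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\GL}{GL}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Sb}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\oT}{\overline{\mathcal T}}
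\newcommand{\oF}{\overline{\mathcal F}}

\begin{document}

\title{Brick-splitting torsion pairs, semibricks and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16G60, 16S90, 06A07}
\keywords{brick, semibrick, brick-splitting torsion pair, brick-directed algebra, left modular lattice, $E$-tame algebra, wall-and-chamber structure}

\begin{abstract}
Asai, Iyama, Mousavand and Paquette identified the brick-splitting torsion classes with the left modular ones, and the brick-directed algebras with those whose lattice of torsion classes is left modular. We show that both properties can be tested on semibricks. In particular, an algebra is brick-directed if and only if each of its wide subcategories is weakly triangular. We then study wall-and-chamber structures without assuming brick-finiteness. Over an algebraically closed field, we prove that every algebra is $E$-tame or strictly wild. We deduce that, over any brick-directed algebra, each brick-splitting torsion pair is weakly separated by a non-zero weight, and the Newton polytope of a brick is determined by its dimension vector. This answers one question of the above authors affirmatively. We answer another negatively, by constructing a brick-directed algebra with two brick components of the same dimension vector.
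\end{abstract}

\maketitle
\tableofcontents

\section{Summary and Main Results}

This section states the results and compares them with earlier work. The letter $A$ stands for a basic finite dimensional algebra of rank $n$ over a field $k$. Further conventions are fixed at the end of the section and in Section~\ref{sec:prelim}.

\subsection{Brick-splitting torsion pairs and left modularity}
Following Asai, Iyama, Mousavand and Paquette \cite{AI+}, call a torsion pair $(\T,\F)$ in $\modu A$ \emph{brick-splitting} if each brick lies in $\T$ or in $\F$. Their first main theorem says that this happens exactly when $\T$ is a left modular element of the lattice $\tors A$ \cite[Theorem 1.1]{AI+}. Classical splitting torsion pairs are those with $\Ext^1_A(\F,\T)=0$, and we begin by adding the counterpart of this criterion.

\begin{theorem}[Prop.~\ref{prop:split}]\label{thm:A}
For a torsion pair $(\T,\F)$ in $\modu A$, the following are equivalent:
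\begin{enumerate}
\item $(\T,\F)$ is brick-splitting;
\item $\T$ is left modular in $\tors A$;
\item $\Ext^1_A(Y,X)=0$ for all Hom-orthogonal bricks $X\in\T$ and $Y\in\F$;
\item $\Ext^1_A(Y,X)=0$ for all $X\in\T$ and $Y\in\F$ with $\Hom_A(Y,X)=0$.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(3)$ is \cite[Lemma 3.8]{AI+}. Our contribution is $(3)\Rightarrow(4)\Rightarrow(1)$.

A \emph{brick-cycle} is a cycle of non-zero non-isomorphisms between bricks, and $A$ is \emph{brick-directed} if it has none. By \cite[Theorems 1.1 and 1.4]{AI+}, this means that $\tors A$ is \emph{left modular}, that is, it has a maximal chain of left modular elements. For brick-finite $A$, it also means that $\tors A$ is extremal, or trim \cite[Theorem 1.7]{AI+}. The comparison with extremality has since been extended to infinite lattices \cite{AI+2}, and Chen and Segovia \cite{CS} added shellability in the finite case. These are conditions on the whole lattice. The next theorem gives local ones.

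For a semibrick $\Sb$, let $\Omega(\Sb)$ be the quiver with vertex set $\Sb$ and an arrow $X\to Y$ whenever $X\neq Y$ and $\Ext^1_A(X,Y)\ne0$.

\begin{theorem}[Prop.~\ref{prop:cycle} \& Prop.~\ref{prop:chain}]\label{thm:B}
For any algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is brick-directed;
\item $\tors A$ is left modular;
\item for every semibrick $\Sb$, the quiver $\Omega(\Sb)$ has no oriented cycle;
\item whenever $\U_1,\dots,\U_m$ are distinct upper covers of some $\U\in\tors A$, the interval $[\U,\U_1\vee\dots\vee\U_m]$ has a maximal chain of length $m$.
\end{enumerate}
\end{theorem}

For the semibrick of simple modules, (3) says that $A$ is weakly triangular. This is necessary for brick-directedness by \cite[Corollary 1.5]{AI+}. Theorem~\ref{thm:B} says that it becomes sufficient once it is imposed on all wide subcategories. The proof also bounds the cycles that one has to look for.

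\begin{corollary}[Cor.~\ref{cor:short}]\label{cor:C}
A brick-finite algebra of rank $n$ is brick-directed if and only if it has no brick-cycle of length at most $n$.
\end{corollary}

\subsection{Wall-and-chamber structures without brick-finiteness}
In this subsection $k$ is algebraically closed. Suppose that $A$ is brick-directed. Then $\brick A$ has an \emph{admissible order}, by which we mean a total order with $\Hom_A(X,Y)=0$ for $X<Y$. If $A$ is also brick-finite, then each brick $X$ is stable for a weight that is positive on the bricks below $X$ and negative on those above, and $X$ is determined by its dimension vector \cite[Theorem 1.10 and Corollary 1.11]{AI+}. Both statements fail for the Kronecker algebra. Two possible substitutes for general brick-directed algebras are posed as questions in \cite[Remarks 5.8 and 5.12]{AI+}. Here $\Theta_X$ is the cone of weights for which $X$ is semistable.
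\begin{itemize}
\item[(Q1)] Given bricks $X,Y$ with $[X]=[Y]$, is there a brick $Z$ of the same class with $\Theta_X\cup\Theta_Y\subseteq\Theta_Z$?
\item[(Q2)] Does each module variety $\modu(A,d)$ have at most one brick component?
\end{itemize}

The brick-finite proofs use that every torsion class is functorially finite. In general we only know that a brick-directed algebra is not strictly wild \cite[Corollary 4.8]{AI+}. Our main tool turns this into a statement on weights.

\begin{theorem}[Prop.~\ref{prop:multiple} \& Prop.~\ref{prop:Etame}]\label{thm:D}
Every algebra that is not strictly wild is $E$-tame. In particular, every brick-directed algebra is $E$-tame.
\end{theorem}

$E$-tameness was known for brick-finite algebras and for tame algebras; see \cite{AI,GLS,PY}. Theorem~\ref{thm:D} contains both cases. It allows us to compare brick-splitting torsion pairs with the torsion pairs defined by weights.

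\begin{theorem}[Prop.~\ref{prop:compare} \& Prop.~\ref{prop:separate}]\label{thm:E}
Assume that $A$ is not strictly wild, and let $(\T,\F)$ be brick-splitting.
\begin{enumerate}
\item Every indecomposable $\eta\in K_0(\proj A)$ is non-negative on $\T$ or non-positive on $\F$.
\item Some non-zero $\theta\in K_0(\proj A)_{\mathbb R}$ is both non-negative on $\T$ and non-positive on $\F$.
\end{enumerate}
\end{theorem}

Let $\mathrm N(X)$ be the Newton polytope of $X$, that is, the convex hull of the classes of its submodules.

\begin{theorem}[Cor.~\ref{cor:newton} \& Cor.~\ref{cor:weights}]\label{thm:F}
Let $A$ be brick-directed, and let $X$ be a brick.
\begin{enumerate}
\item If $\theta=\theta_1\oplus\dots\oplus\theta_m$ is a canonical decomposition, then
\[\max_{L\subseteq X}\theta(L)=\sum_{i=1}^m\max\{0,\theta_i(X)\}.\]
Hence every brick $Y$ with $[Y]=r[X]$, $r\in\mathbb Q$, satisfies $\mathrm N(Y)=r\,\mathrm N(X)$ and $\Theta_Y=\Theta_X$.
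\item Suppose that $A$ is connected and $n\geq2$, and fix an admissible order. Then there is a non-zero $\theta\in\Theta_X$ that is non-negative on the bricks below $X$ and non-positive on those above.
\end{enumerate}
\end{theorem}

Part (1) answers (Q1) affirmatively, with $Z=X$. Over a brick-finite algebra distinct bricks have distinct walls \cite[Lemma 4.15]{AI+}, so it also recovers \cite[Corollary 1.11]{AI+}. The next result answers (Q2) negatively and marks the limits of the preceding statements.

\begin{theorem}[Prop.~\ref{prop:example}]\label{thm:G}
Let $k=\mathbb C$.
\begin{enumerate}
\item There is a brick-directed algebra of rank $2$ with exactly two brick components of dimension vector $(2,2)$. No brick in them is stable for any weight.
\item For each $m\ge2$, there is an algebra of rank $2$ with the same wall-and-chamber structure as the algebra in (1), whose shortest brick-cycle has length $m$.
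\end{enumerate}
\end{theorem}

Thus $X$ cannot be required to be $\theta$-stable in Theorem~\ref{thm:F}(2), and Corollary~\ref{cor:C} needs brick-finiteness. Moreover, the walls alone do not detect brick-directedness in general.

\begin{remark}
We do not prove the converse of Theorem~\ref{thm:D}, and we do not know whether Theorem~\ref{thm:E} holds for strictly wild algebras.
\end{remark}

\medskip
\noindent\textbf{Notations and Setting.}
Modules are finitely generated left modules, and $\ell(M)$ is the length of $M$. A \emph{semibrick} is a set of pairwise Hom-orthogonal bricks. We write $\T(\mathcal C)$ and $\F(\mathcal C)$ for the smallest torsion class and the smallest torsion-free class containing $\mathcal C$. The field is arbitrary in Sections~\ref{sub:bricks} and~\ref{sec:local}, and algebraically closed elsewhere. We call $A$ \emph{strictly wild} if, for every finite dimensional algebra $B$, there is an exact fully faithful $k$-linear functor $\modu B\to\modu A$. A \emph{generic} point of an irreducible variety is any point of a suitable dense open subset.

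\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Bricks and torsion classes}\label{sub:bricks}
For a semibrick $\Sb$, the category $\Filt\Sb$ is wide, and its simple objects are the members of $\Sb$ \cite{Ri1}. In particular, a non-split extension between two Hom-orthogonal bricks is a brick. We also use that the image of a non-zero map $M\to N$ is a brick whenever its length is minimal among such images.

The next lemma is known; see \cite{As1,Ri2}. We include the short proof.

\begin{lemma}\label{lem:top}
For each module $C$, there is a semibrick $\Sb$ with $\T(C)=\T(\Sb)$. If $B\in\Sb$ and $M\in\T(C)$, then every non-zero map $p:M\to B$ is surjective with kernel in $\T(C)$.
\end{lemma}

\begin{proof}
Choose $C'$ of minimal length with $\T(C')=\T(C)$. If $\varphi\in\End_A(C')$ is nilpotent, then $C'$ is filtered by quotients of $C'/\varphi C'$, so $\varphi=0$. Hence $\End_A(C')$ is a product of division rings, and the indecomposable summands of $C'$ form the required semibrick.

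For the second claim, use induction on $\ell(M)$. Let $M_1$ be the image of a non-zero map from a member of $\Sb$ to $M$. If $p(M_1)\ne0$, then $p$ is a split epimorphism. Otherwise apply the induction hypothesis to $M/M_1\to B$.
\end{proof}

\begin{proposition}[\cite{AP,BCZ,DI+}]\label{prop:labels}
The following hold in $\modu A$ and in each of its wide subcategories.
\begin{enumerate}
\item An inclusion $\U\subseteq\T$ of torsion classes is a cover relation if and only if $\T\cap\U^\perp$ contains exactly one brick $X$, called its label. In that case $\T\cap\U^\perp=\Filt X$.
\item The labels of distinct upper covers $\U_1,\dots,\U_m$ of $\U$ form a semibrick $\Sb$ with $m$ elements, and $[\U,\U_1\vee\dots\vee\U_m]\cong\tors(\Filt\Sb)$.
\item Every finite semibrick $\Sb$ arises as in (2), with $\U={}^\perp\Sb$.
\end{enumerate}
\end{proposition}

\subsection{Weights and presentations}
A \emph{weight} is an element $\theta\in K_0(\proj A)_{\mathbb R}$, viewed as a linear form on $K_0(\modu A)$. It defines torsion pairs $(\oT_\theta,\F_\theta)$ and $(\T_\theta,\oF_\theta)$ \cite{BKT}. A module lies in $\oT_\theta$ (resp.\ $\T_\theta$) if $\theta\geq0$ (resp.\ $\theta>0$) on all its non-zero quotients. It lies in $\oF_\theta$ (resp.\ $\F_\theta$) if $\theta\le0$ (resp.\ $\theta<0$) on all its non-zero submodules. We write $t_\theta M\subseteq\bar t_\theta M$ for the two torsion submodules of $M$. The $\theta$-semistable modules form the wide subcategory $\W_\theta=\oT_\theta\cap\oF_\theta$, whose simple objects are the $\theta$-stable modules.

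Write an integral weight as $\theta=[P_0]-[P_1]$, where $P_0$ and $P_1$ are projective without common summands, and put $\Hom(\theta)=\Hom_A(P_1,P_0)$. For $f\in\Hom(\theta)$, let $C_f$ be the cokernel of $f$ and $K_f$ the kernel of $\nu f$, where $\nu$ is the Nakayama functor. Let $E(f,M)$ be the cokernel of $\Hom_A(f,M)$, and $e(f,M)$ its dimension. The functor $E(f,-)\cong D\Hom_A(-,K_f)$ is right exact, and
\begin{equation}\label{eq:euler}
\theta(M)=\dim\Hom_A(C_f,M)-e(f,M).
\end{equation}
Thus the modules killed by $E(f,-)$ form a torsion class inside $\oT_\theta$. It also follows that $\T_\theta\subseteq\T(C_f)$ and $\F_\theta\subseteq\F(K_f)$. If $L\subseteq M$ and $E(f,L)=0$, then every map $C_f\to M/L$ lifts to $M$.

Put $e(f,g)=e(f,C_g)$, and let $e(\theta,\eta)$ be its minimum on $\Hom(\theta)\times\Hom(\eta)$. As in \cite{DF,AI}, the weight $\theta$ is \emph{tame} if $e(\theta,\theta)=0$, and \emph{rigid} if $e(f,f)=0$ for generic $f$. It is \emph{indecomposable} if a generic $f$ is indecomposable as a complex. The algebra is \emph{$E$-tame} if all integral weights are tame. The classes of the indecomposable summands of a generic $f$ form the \emph{canonical decomposition} $\theta=\theta_1\oplus\dots\oplus\theta_m$, and each $\theta_i$ is indecomposable \cite{DF}.

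\begin{proposition}\label{prop:known}
Let $\theta$ be an integral weight.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.5]{AI}, \cite{Fe})} If $M\in\oT_\theta$ (resp.\ $M\in\oF_\theta$), there is $l\ge1$ such that a generic $f\in\Hom(l\theta)$ satisfies $E(f,M)=0$ (resp.\ $\Hom_A(C_f,M)=0$). Any multiple of $l$ also works. If $\theta$ is tame, one can take $l=1$.
\item \textup{(\cite[Theorem 1.1]{AI})} If $\theta=\theta_1\oplus\dots\oplus\theta_m$, then $\oT_\theta\subseteq\oT_{\theta_i}$ and $\oF_\theta\subseteq\oF_{\theta_i}$ for all $i$.
\item \textup{(\cite[Proposition 3.11, Theorem 3.17]{As2})} If $\W_\theta=0$, then $\theta$ lies in the interior of the cone of a $2$-term silting complex with torsion class $\oT_\theta$. This cone is $\{\eta\mid\oT_\theta\subseteq\oT_\eta,\ \oF_\theta\subseteq\oF_\eta\}$, and its integral points are rigid.
\item \textup{(\cite{Ja,BST,As2})} Let $\theta\ne0$ be rigid and $f$ generic. Then $\T_\theta=\Fac C_f$ and $\F_\theta=\Sub K_f$. Moreover, $\W_\theta$ is equivalent to the module category of an algebra of rank less than $n$, and $K_0(\W_\theta)\to K_0(\modu A)$ is injective.
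\end{enumerate}
\end{proposition}

The following is a relative version of \cite[Lemma 2.2]{MP}.

\begin{lemma}\label{lem:rank}
Let $H\subseteq\Hom(\theta)$ be a linear subspace, and let $f\in H$ minimize $\dim\Hom_A(C_f,M)$ on $H$. Suppose that $\pi:P_0\to M$ satisfies $\pi f=0$ and $\pi H=\Hom_A(P_1,M)$. Then $E(f,M)=0$.
\end{lemma}

\begin{proof}
If a linear map $\alpha$ has maximal rank among the maps $\alpha+t\beta$, $t\in k$, then $\beta(\ker\alpha)\subseteq\operatorname{im}\alpha$. Apply this to $\alpha=\Hom_A(f,M)$, to $\beta=\Hom_A(u,M)$ with $u\in H$, and to $\pi\in\ker\alpha$.
\end{proof}

\subsection{Moduli spaces}\label{sub:moduli}
For an integral weight $\theta$ and a dimension vector $d$, King's moduli space $\M(d,\theta)$ is a projective variety \cite{Ki}. It parametrizes the semistable modules in $\modu(A,d)$, two being identified if they have the same composition factors in $\W_\theta$. The stable modules form an open subset $\M^s(d,\theta)$. Closed $\GL_d$-invariant sets of semistable modules have closed image in $\M(d,\theta)$.

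For $f\in\Hom(\theta)$, the semi-invariant $\det\Hom_A(f,-)$ has degree one in the graded ring defining $\M(d,\theta)$. Its zero locus $V(f)$ consists of the points $M$ with $\Hom_A(C_f,M)\ne0$. Hence $V(f)$ meets every closed subvariety of dimension $r\geq1$ in a non-empty set of dimension at least $r-1$. If $\theta$ is tame, then $V(f)$ avoids any given finite set for generic $f$, by Proposition~\ref{prop:known}(1).

\section{Brick-splitting torsion pairs and semibricks}\label{sec:local}

\subsection{A homological characterization}
We first reduce non-split extensions to the case of bricks.

\begin{lemma}\label{lem:reduce}
If $\Hom_A(Y,X)=0\neq\Ext^1_A(Y,X)$, then there are a submodule $Y'$ of $Y$ and a quotient $X'$ of $X$, both bricks, with $\Hom_A(Y',X')=0\ne\Ext^1_A(Y',X')$.
\end{lemma}

\begin{proof}
Choose a submodule $Y'$ and a quotient $X'$ with $\Hom_A(Y',X')=0\ne\Ext^1_A(Y',X')$ and with $\ell(X')+\ell(Y')$ minimal.

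Suppose that $X'$ has an endomorphism with image $I\neq0,X'$. Then $\Hom_A(Y',I)=0$, and $I$ is a quotient of $X$, so $\Ext^1_A(Y',I)=0$ by minimality. Hence $\Hom_A(Y',X'/I)=0$, and minimality gives $\Ext^1_A(Y',X'/I)=0$. Therefore $\Ext^1_A(Y',X')=0$, a contradiction. So $X'$ is a brick, and dually so is $Y'$.
\end{proof}

Together with \cite[Theorem 1.1]{AI+}, the next result proves Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:split}
Conditions (1), (3) and (4) of Theorem~\ref{thm:A} are equivalent.
\end{proposition}

\begin{proof}
If (3) fails, then the middle term of a non-split extension of $Y$ by $X$ is a brick lying in neither class. So (1) implies (3). Lemma~\ref{lem:reduce} shows that (3) implies (4).

Assume (4), and let $0\to X\to B\to Y\to0$ be the canonical sequence of a brick $B$. A non-zero map $Y\to X$ would give a non-zero nilpotent endomorphism of $B$. Hence the sequence splits, and $X=0$ or $Y=0$.
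\end{proof}

\subsection{Local characterizations of brick-directedness}
A \emph{walk} is a finite sequence of composable non-zero maps between bricks. The following lemma lets us remove large bricks from a cycle.

\begin{lemma}\label{lem:peak}
Let $U\hookrightarrow B\twoheadrightarrow V$ be a proper monomorphism and a proper epimorphism between bricks. Then either $0\to U\to B\to V\to0$ is exact, or there is a walk from $U$ to $V$ through bricks of length less than $\ell(B)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $U$ and all bricks reached from $U$ by walks through bricks of length less than $\ell(B)$. Assume that $V\notin\Sigma$. Put $\T=\T(\Sigma)$ and $\F=\Sigma^\perp$. Every brick of length less than $\ell(B)$ lies in $\Sigma$ or in $\F$. In particular $V\in\F$. We have the following property.
\begin{itemize}
\item[$(*)$] If $X'\in\T$, $Y'\in\F$, $\ell(X')+\ell(Y')<\ell(B)$ and $\Hom_A(Y',X')=0$, then $\Ext^1_A(Y',X')=0$.
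\end{itemize}
Indeed, Lemma~\ref{lem:reduce} would otherwise give a non-split extension between Hom-orthogonal bricks whose middle term has length less than $\ell(B)$ and lies in neither class.

Let $0\to X\to B\to Y\to0$ be the canonical sequence for $(\T,\F)$. Then $U\subseteq X$, and $B\to V$ factors through $Y$. Since $B$ is a brick, $\Hom_A(Y,X)=0\neq\Ext^1_A(Y,X)$.

Suppose that $U\neq X$. As $\Hom_A(Y,U)=0$, property $(*)$ gives $\Ext^1_A(Y,U)=0$. Hence $\Hom_A(Y,X/U)=0$, and $(*)$ gives $\Ext^1_A(Y,X/U)=0$. This contradicts $\Ext^1_A(Y,X)\ne0$. So $U=X$, and dually $Y=V$.
\end{proof}

\begin{proposition}\label{prop:cycle}
There is a brick-cycle in $\modu A$ if and only if $\Omega(\Sb)$ has an oriented cycle for some semibrick $\Sb$.
\end{proposition}

\begin{proof}
An arrow $X\to Y$ of $\Omega(\Sb)$ gives a walk $Y\hookrightarrow B\twoheadrightarrow X$. This proves the ``if'' part.

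For the converse, call a closed walk
\[U_1\hookrightarrow B_1\twoheadrightarrow U_2\hookrightarrow\cdots\twoheadrightarrow U_m\hookrightarrow B_m\twoheadrightarrow U_{m+1}=U_1\qquad(m\geq1)\]
of proper monomorphisms and epimorphisms a \emph{zigzag}, with \emph{peaks} $B_i$. Since $B_i$ is a brick, $U_i\not\cong U_{i+1}$, and so $m\ge2$.

Any closed walk containing a non-isomorphism yields a zigzag, as follows. Replace each step $X\to Y$ by $X\twoheadrightarrow Z\hookrightarrow Y$ with $Z$ a brick. Then delete isomorphisms, and compose consecutive monomorphisms and consecutive epimorphisms. The peaks so obtained are among the terms of the original walk.

List the lengths of the peaks of a zigzag in non-increasing order. Such lists are well-ordered lexicographically, so we may choose a zigzag with the least list. Suppose that some sequence $0\to U_i\to B_i\to U_{i+1}\to0$ is not exact. Replace it by the walk from Lemma~\ref{lem:peak}, and form the associated zigzag. This removes the peak $B_i$, and every new peak is shorter than $B_i$, which contradicts minimality. Hence all these sequences are exact. They do not split, so $\Ext^1_A(U_{i+1},U_i)\neq0$.

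Suppose that $\Hom_A(U_i,U_j)\ne0$ for distinct $i,j\le m$. Follow the zigzag from $U_j$ to $U_i$, and return along $U_i\twoheadrightarrow Z\hookrightarrow U_j$ with $Z$ a brick. This removes at least one peak and creates none, again contradicting minimality. Thus $\Sb=\{U_1,\dots,U_m\}$ is a semibrick, and $\Omega(\Sb)$ has an oriented cycle.
\end{proof}

\begin{corollary}\label{cor:short}
If $A$ is brick-finite and has a brick-cycle, then it has one of length at most $n$.
\end{corollary}

\begin{proof}
In the preceding proof, $B_1\to\cdots\to B_m\to B_1$ is a brick-cycle of length $m=|\Sb|$. A semibrick over a brick-finite algebra has at most $n$ elements \cite{As1}.
\end{proof}

For $n\ge2$, the bound is attained by the cyclic Nakayama algebra with radical square zero. In view of Propositions~\ref{prop:labels} and~\ref{prop:cycle}, the next result completes the proof of Theorem~\ref{thm:B}.

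\begin{proposition}\label{prop:chain}
Let $\Sb$ be a semibrick with $m$ elements. Then $\tors(\Filt\Sb)$ has a maximal chain of length $m$ if and only if $\Omega(\Sb)$ has no oriented cycle.
\end{proposition}

\begin{proof}
A simple object is torsion or torsion-free for each torsion pair, so it labels a step of every finite maximal chain. Hence the labels $X_1,\dots,X_m$ of a maximal chain of length $m$, read upwards, are exactly the members of $\Sb$. Every object is then filtered, from the bottom, by objects of $\Filt X_1,\dots,\Filt X_m$. So, for $i<j$, the middle term of an extension $0\to X_j\to M\to X_i\to0$ contains $X_i$, and the extension splits. Thus $\Omega(\Sb)$ has no oriented cycle.

Conversely, number $\Sb$ so that $\Ext^1_A(X_i,X_j)=0$ for $i<j$, and put $\T_j=\Filt\{X_1,\dots,X_j\}$. In a composition series of an object of $\T_j$, the factors $X_j$ can be moved to the top. Hence $\T_j\cap\T_{j-1}^\perp=\Filt X_j$, and $\T_j$ covers $\T_{j-1}$.
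\end{proof}

\section{$E$-tame and strictly wild algebras}\label{sec:tame}

From now on $k$ is algebraically closed. Strict wildness enters only through the following standard observation.

\begin{lemma}\label{lem:star}
If $A$ is not strictly wild and $\Sb$ is a semibrick, then every vertex of $\Omega(\Sb)$ has only finitely many neighbours.
\end{lemma}

\begin{proof}
Otherwise, up to duality, there are distinct $Y,X_1,\dots,X_5\in\Sb$ and non-zero classes $\xi_i\in\Ext^1_A(Y,X_i)$. Fix cocycles representing them. Send a representation $(v_i:V_0\to V_i)_{i=1}^5$ of the star with five arms to the extension of $Y\otimes V_0$ by $\bigoplus_iX_i\otimes V_i$ given by $(\xi_i\otimes v_i)_i$. This functor is exact, and it is fully faithful because $\Sb$ is a semibrick (compare \cite{Ri1}). The path algebra of this star is wild hereditary, hence strictly wild.
\end{proof}

\subsection{Tame multiples}
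The proof of the next lemma adapts the division algebra argument for the regularity of blow-ups of matrix spaces \cite{IQS}. For several commuting sets of matrix variables, compare \cite{KVV}.

\begin{lemma}\label{lem:saturate}
Every integral weight has a positive multiple $\theta$ such that $e(a\theta,b\theta)=ab\,e(\theta,\theta)$ for all $a,b\geq1$.
\end{lemma}

\begin{proof}
Let $\eta=[P_0]-[P_1]$, and let $l\geq1$ be invertible in $k$. We first show that $l^2$ divides $e(l\eta,l\eta)$. For $f,g\in\Hom(l\eta)=\Hom(\eta)\otimes M_l(k)$, the space $E(f,C_g)$ is the cokernel of
\[\Phi:(\End P_0\oplus\End P_1)\otimes M_l(k)\to\Hom(\eta)\otimes M_l(k),\qquad(s,t)\mapsto sf-gt.\]
Let $f_i,g_i\in M_l(k)$ be the coordinates of $f,g$ in a basis of $\Hom(\eta)$. Then $\Phi$ is a matrix of operators on $M_l(k)$. Each entry is a fixed $k$-linear combination of the right multiplications by the $f_i$ and the left multiplications by the $g_i$. Its generic rank does not change under extension of $k$.

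Let $\mathbb K=k(a_1,\dots,a_4)$ be a rational function field, and let $\zeta$ be a primitive $l$-th root of unity. Let $R$ be the $\mathbb K$-algebra generated by $x_1,x_2$, with $x_i^l=a_i$ and $x_1x_2=\zeta x_2x_1$. Define $R'$ in the same way from $x_3,x_4$. Both are central simple of degree $l$. The algebra $R\otimes_{\mathbb K}R'$ is a central localization of a skew polynomial ring in $x_1,\dots,x_4$. It is thus a finite dimensional domain, hence a division algebra.

Identify $R\otimes\overline{\mathbb K}$ and $R'\otimes\overline{\mathbb K}$ with the algebras of right and of left multiplications on $M_l(\overline{\mathbb K})$. Since $R$ and $R'$ are Zariski dense in them, $\Phi$ attains its generic rank at a point where all its entries lie in $R\otimes R'$. By Gaussian elimination over $R\otimes R'$, this rank is a multiple of $l^2$. So is the dimension of the target, which proves the divisibility.

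Now choose such an $l$ minimizing the integer $e(l\eta,l\eta)/l^2$. Put $\theta=l\eta$ and $c=e(\theta,\theta)$. Taking direct sums of presentations gives $e(a\theta,b\theta)\le abc$. For $r\geq a,b$ invertible in $k$, minimality and direct sums give
\[r^2c\le e(r\theta,r\theta)\le e(a\theta,b\theta)+(r^2-ab)c.\]
This is the reverse inequality.
\end{proof}

For $f\in\Hom(\theta)$, we put $N_f=C_f/t_\theta C_f$ and $M_f=C_f/\bar t_\theta C_f$. Note that $M_f$ is a quotient of $N_f$.

\begin{lemma}\label{lem:orth}
Let $\theta$ be as in Lemma~\ref{lem:saturate}, with $c=e(\theta,\theta)>0$. If $f,g\in\Hom(\theta)$ satisfy $e(f,g)=e(g,f)=c$, then
\[\Hom_A(N_f,N_g)=\Hom_A(N_f,M_g)=0\quad\text{and}\quad\Ext^1_A(N_f,M_g)\neq0.\]
\end{lemma}

\begin{proof}
Let $\varphi(M)$ be the maximum of $-\theta$ on the quotients of $M$. If $M/L$ attains it, then $L\in\oT_\theta$ and $M/L\in\oF_\theta$, so $t_\theta M\subseteq L\subseteq\bar t_\theta M$.

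By \eqref{eq:euler} and right exactness, $e(h,M)\geq l\varphi(M)$ for all $h\in\Hom(l\theta)$. Applying Proposition~\ref{prop:known}(1) to $\bar t_\theta M$ and $M/\bar t_\theta M$, we find $l$ and $h$ with $e(h,M)=-l\theta(M/\bar t_\theta M)$. Hence $e(h,M)=l\varphi(M)$ for this $h$, and both $M/\bar t_\theta M$ and $M/t_\theta M$ attain $\varphi(M)$. The choice of $\theta$ now gives
\begin{equation}\label{eq:phi}
\varphi(C_F)\geq bc\qquad\text{for all }b\ge1\text{ and }F\in\Hom(b\theta).
\end{equation}

Since $\varphi(C_g)\le e(f,g)=c$, we get $\varphi(C_g)=c$, and likewise $\varphi(C_f)=c$. If $N$ is $N_g$ or $M_g$, then $\theta(N)=-c$ and $e(f,N)\le c$. By \eqref{eq:euler}, $\Hom_A(C_f,N)=0$ and $e(f,N)=c$. This proves the vanishing statements.

Let $\pi:P_0\to C_g\to M_g$ be the projection. Choose $u:P_1\to P_0$ such that $\pi u$ is non-zero in $E(f,M_g)$, and put
\[F=\begin{pmatrix}g&u\\0&f\end{pmatrix}\in\Hom(2\theta).\]
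By \eqref{eq:phi}, there is a surjection $(q_1,q_2):P_0\oplus P_0\to N$ with $q_1g=0$, $q_1u+q_2f=0$ and $-\theta(N)\geq2c$. The image $N'$ of $q_1$ is a quotient of $C_g$, and $N/N'$ is a quotient of $C_f$. Hence $-\theta(N')=-\theta(N/N')=c$. By the first paragraph, $\pi$ factors through $q_1:P_0\to N'$, and $C_f\to N/N'$ factors through $N_f$.

Push out along $N'\to M_g$ to obtain $0\to M_g\to L\to N/N'\to0$. The induced map $q_2:P_0\to L$ satisfies $\pi u+q_2f=0$. Suppose that $\Ext^1_A(N_f,M_g)=0$. Then $C_f\to N/N'$ lifts to $L$, which gives $s:P_0\to L$ with $sf=0$ such that $s-q_2$ has image in $M_g$. Now $\pi u=(s-q_2)f$, contrary to the choice of $u$.
\end{proof}

\begin{proposition}\label{prop:multiple}
If $A$ is not strictly wild, then every integral weight has a tame positive multiple.
\end{proposition}

\begin{proof}
Suppose not, and take $\theta$ and $c>0$ as in Lemma~\ref{lem:orth}. The pairs $(f,g)$ considered there form a dense open subset of $\Hom(\theta)^2$. Choosing points successively in its projection, we find $g_1,g_2,\dots$ with $e(g_i,g_j)=c$ for all $i\neq j$. Put $N_i=N_{g_i}$ and $M_i=M_{g_i}$. We now carry out the proof of Lemma~\ref{lem:reduce} for sequences of modules.

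Call a sequence $L_\bullet$ in a module variety \emph{uniform} if all its infinite subsequences have the same Zariski closure. This closure is then irreducible, and each non-empty open subset of it contains $L_i$ for almost all $i$. By noetherianity, every sequence of modules of bounded dimension has a uniform subsequence.

For uniform sequences, let $\hom(L_\bullet,L'_\bullet)$ and $\ext(L_\bullet,L'_\bullet)$ be the minima of $\dim\Hom_A$ and $\dim\Ext^1_A$ on the product of the closures. They do not change on passing to subsequences. By upper semicontinuity, they are attained at $(L_i,L'_j)$ whenever one index is large and the other is large enough in terms of the first. So long exact sequences may be applied to these numbers. By Lemma~\ref{lem:orth}, we may assume that $N_\bullet$ and $M_\bullet$ are uniform and that
\[\hom(N_\bullet,N_\bullet)=\hom(N_\bullet,M_\bullet)=0\neq\ext(N_\bullet,M_\bullet).\]

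Consider uniform sequences $X_\bullet$ of quotients of the terms of a subsequence of $N_\bullet$, such that $\hom(N_\bullet,X_\bullet)=0\ne\ext(N_\bullet,X_\bullet)$. Choose one whose terms have minimal dimension.

Suppose that infinitely many $X_j$ have an endomorphism with image $I_j\neq0,X_j$. We may assume that $I_\bullet$ and $(X/I)_\bullet$ are uniform. Then $\hom(N_\bullet,I_\bullet)=0$, so $\ext(N_\bullet,I_\bullet)=0$ by minimality. Hence $\hom(N_\bullet,(X/I)_\bullet)=0$, so $\ext(N_\bullet,(X/I)_\bullet)=0$ by minimality. This contradicts $\ext(N_\bullet,X_\bullet)\ne0$. So we may assume that all $X_j$ are bricks.

Dually, we find a uniform sequence of bricks $Y_i\subseteq N_i$ with $\hom(Y_\bullet,X_\bullet)=0\ne\ext(Y_\bullet,X_\bullet)$. The $X_j$ are quotients of the $N_j$, so
\[\hom(X_\bullet,X_\bullet)\le\hom(N_\bullet,X_\bullet)=0,\qquad\hom(X_\bullet,Y_\bullet)\le\hom(N_\bullet,N_\bullet)=0.\]
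Choose $i,j_1,j_2,\dots$ successively and large enough. Then $\{Y_i,X_{j_1},X_{j_2},\dots\}$ is a semibrick with $\Ext^1_A(Y_i,X_{j_r})\neq0$ for all $r$. This contradicts Lemma~\ref{lem:star}.
\end{proof}

\subsection{Families of stable modules}
The following result completes the proof of Theorem~\ref{thm:D}. It is a one-dimensional counterpart of \cite[Theorem B]{MP}, which says that all integral weights are rigid exactly when all moduli spaces are finite. The incidence variety below is a family version of the one used there. For related results on $E$-tame algebras, see \cite{Pf}.

\begin{proposition}\label{prop:Etame}
For any algebra $A$, the following are equivalent:
\begin{enumerate}
\item every integral weight has a tame positive multiple;
\item $\dim\M^s(d,\theta)\le1$ for all $d$ and all integral $\theta$;
\item $A$ is $E$-tame.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following remark here and in the next section. If $C_f\in\oT_\theta$, then $N_f\in\W_\theta$. In this case every non-zero map from $C_f$ to a $\theta$-stable module factors through $N_f$ and is surjective.

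$(1)\Rightarrow(2)$. We may assume that $\theta$ is tame. Suppose that $\M(d,\theta)$ contains an irreducible closed surface $S$ meeting $\M^s(d,\theta)$. For generic $f$, we have $C_f\in\oT_\theta$, and $V(f)$ contains no irreducible component of $S\setminus\M^s(d,\theta)$. Since $V(f)\cap S$ contains a curve, it has infinitely many stable points. They are all simple quotients of $N_f$ in $\W_\theta$, which is impossible.

$(2)\Rightarrow(3)$. Fix $\theta$. We first show that $C_f\in\oT_\theta$ for generic $f$. If $C_f\notin\oT_\theta$, choose a non-zero quotient $B$ of $C_f$ minimizing $\theta(B)/\dim B$, and of least dimension among those. Its dimension vector $d$ satisfies $\theta(d)<0$. Moreover, $B$ is stable for $\theta_d=(\dim B)\theta-\theta(B)[A]$, a weight depending only on $d$.

For such a $d$, consider the variety of triples $(B,\pi,f)$, where $B\in\modu(A,d)$ is $\theta_d$-stable, $\pi:P_0\to B$ is surjective, and $\pi f=0$. By (2), the points $B$ form a variety of dimension at most $1+(\dim\GL_d-1)$. The map $\pi$ varies in a space of dimension $\dim\Hom_A(P_0,B)$, and it imposes $\dim\Hom_A(P_1,B)$ independent linear conditions on $f$. So the variety of triples has dimension at most
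\[\dim\GL_d+\theta(d)+\dim\Hom(\theta).\]
The group $\GL_d$ acts freely on the fibres of its projection to $\Hom(\theta)$. As $\theta(d)<0$, the image is not dense. Only finitely many $d$ occur, so $C_f\in\oT_\theta$ for generic $f$. Since (2) also holds for $A^{\mathrm{op}}$, we get dually that $K_f\in\oF_\theta$ for generic $f$.

Fix such an $f$, and let $g$ be generic. Let $X$ be a composition factor of $N_f$ in $\W_\theta$. If $\Hom_A(C_g,X)=0$, then $E(g,X)=0$ by \eqref{eq:euler}. Otherwise $X$ is a quotient of $C_g$, and Lemma~\ref{lem:rank} with $H=\Hom(\theta)$ gives the same conclusion. So $E(g,N_f)=0$. Also $E(g,t_\theta C_f)=0$, because $K_g\in\oF_\theta$. Hence $e(g,f)=0$.

The implication $(3)\Rightarrow(1)$ is trivial.
\end{proof}

\section{Wall-and-chamber structure of brick-directed algebras}\label{sec:walls}

Throughout this section, $A$ is not strictly wild. Hence it is $E$-tame.

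\subsection{Indecomposable weights}
Over the Kronecker algebra, any preprojective module is linked to any preinjective module through a simple regular one. The next proposition generalizes this.

\begin{proposition}\label{prop:bridge}
Let $\eta$ be indecomposable and not rigid. For all non-zero $Y\in\T_\eta$ and $Z\in\F_\eta$, there is an $\eta$-stable module $X$ with $\Hom_A(Z,X)\neq0\neq\Hom_A(X,Y)$.
\end{proposition}

\begin{proof}
As $\eta$ is tame, there is a dense open set $O\subseteq\Hom(\eta)$ on which $f$ is indecomposable, $C_f\in\oT_\eta$ and $K_f\in\oF_\eta$. Let $f\in O$. Since $\eta$ is not rigid, $\Hom_A(C_f,K_f)\ne0$. Hence $N_f\ne0$, and $C_f$ is indecomposable. Since $E(f,t_\eta C_f)=0$, the map $\End_A(C_f)\to\End_A(N_f)$ is surjective. So $N_f$ is indecomposable too.

Let $\Sb$ be the semibrick of $\eta$-stable modules. For $X\in\Sb$, let $\Delta(X)$ be the set of vertices at distance at most $\dim P_0$ from $X$ in the underlying graph of $\Omega(\Sb)$. It is finite by Lemma~\ref{lem:star}. The composition factors of the indecomposable object $N_f$ of $\W_\eta$ span a connected subgraph. So if $X$ is one of them, they all lie in $\Delta(X)$. For generic $f$, the module $C_f$ has no non-zero map to a member of $\Delta(X)$. Therefore:
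\begin{itemize}
\item[$(**)$] A given $X\in\Sb$ is not a composition factor of $N_f$ for generic $f$.
\end{itemize}

\emph{Step 1: $\T(C_f)=\T(N_f)$ for all $f\in O$.}
Let $B$ belong to the semibrick given by Lemma~\ref{lem:top} for $C_f$. By that lemma, it suffices to prove $\Hom_A(N_f,B)\neq0$. Suppose otherwise. A surjection $C_f\to B$ is then non-zero on $t_\eta C_f\in\T_\eta\subseteq\T(C_f)$. So $B$ is a quotient of $t_\eta C_f$, and $\eta(B)>0$.

Consider the set of $g$ such that $C_g$ has a quotient $N$ with $\eta(N)=0$ and $\Hom_A(N,B)\neq0$. It is closed, because the Grassmannians of submodules of $P_0$ are projective. It does not contain $f$. Indeed, for $g=f$, the kernel of a non-zero map $N\to B$ would lie in $\T(C_f)\subseteq\oT_\eta$, while $\eta$ would take the value $-\eta(B)$ on it.

Choose $g\in O$ outside this closed set, with $E(g,C_f)=0$. Then $\Hom_A(N_g,B)=0$, and $E(g,-)$ vanishes on $\T(C_f)$. As $\eta(B)>0$, there is a non-zero map $p:C_g\to B$. Its restriction to $t_\eta C_g\in\T(C_f)$ is non-zero, hence surjective with kernel in $\T(C_f)$. So $p$ lifts to a map $\psi:C_g\to t_\eta C_g\subsetneq C_g$ with $p\psi=p$. This endomorphism is neither invertible nor nilpotent, which contradicts the indecomposability of $C_g$.

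\emph{Step 2: for generic $f$, the module $C_f$ has stable quotients $X'$ and $X''$ with $\Hom_A(X',Y)\neq0\neq\Hom_A(Z,X'')$.}
By Step 1, $Y\in\T(N_f)$ for all $f\in O$. So some composition factor of $N_f$ has a non-zero map to $Y$. By $(**)$, infinitely many stable modules of some dimension vector $d$ have non-zero maps to $Y$. The semistable modules with this property have closed image in $\M(d,\eta)$. This image therefore contains an irreducible closed curve with only finitely many non-stable points. For generic $f$, the set $V(f)$ avoids these points but meets the curve. This gives $X'$.

Dually, we obtain a stable $X''$ with $\Hom_A(Z,X'')\neq0\neq\Hom_A(X'',K_f)$. Then $\Hom_A(C_f,X'')\neq0$ by \eqref{eq:euler}.

\emph{Step 3: every dense open set $O'\subseteq O$ contains an $f$ such that $C_f$ has only one stable quotient, up to isomorphism.}
Take $f_0\in O'$ and a stable quotient $\pi:P_0\to C_{f_0}\to X$. Let $H=\{u\in\Hom(\eta)\mid\pi u=0\}$. Choose $f\in H\cap O'$ minimizing $\dim\Hom_A(C_f,X_1)$ on $H$ for all $X_1\in\Delta(X)$.

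Suppose that $\pi_1:P_0\to C_f\to X_1$ is a stable quotient with $X_1\not\cong X$. Then $X_1\in\Delta(X)$. The map $(\pi,\pi_1):P_0\to X\oplus X_1$ is surjective, since its image is a subobject in $\W_\eta$ projecting onto both summands. Hence $\pi_1H=\Hom_A(P_1,X_1)$. Lemma~\ref{lem:rank} gives $E(f,X_1)=0$, so $\Hom_A(C_f,X_1)=0$ by \eqref{eq:euler}. This is a contradiction.

By Step 3, we can choose $f$ in Step 2 so that $X'\cong X''$.
\end{proof}

We can now prove Theorem~\ref{thm:E}(1).

\begin{proposition}\label{prop:compare}
If $(\T,\F)$ is brick-splitting and $\eta$ is indecomposable, then $\T\subseteq\oT_\eta$ or $\F\subseteq\oF_\eta$.
\end{proposition}

\begin{proof}
Otherwise there are non-zero modules $Z\in\T\cap\F_\eta$ and $Y\in\F\cap\T_\eta$. If $\eta$ is not rigid, the brick $X$ of Proposition~\ref{prop:bridge} lies in neither $\T$ nor $\F$, a contradiction.

So let $\eta$ be rigid and $f$ generic, and put $C=C_f$ and $K=K_f$. Then $\Hom_A(\T(C),\F(K))=0$. Since $Y\in\T(C)$ and $Z\in\F(K)$, both $C$ and $K$ are non-zero. Hence $C$ is indecomposable and $K=\tau C$. Lemma~\ref{lem:top} and its dual give exact sequences
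\[0\to L\to C\to B\to0,\qquad0\to B'\to K\to L'\to0,\]
with $L\in\T(C)$ and $L'\in\F(K)$, where $B,B'$ are bricks such that $\Hom_A(B,Y)\ne0\neq\Hom_A(Z,B')$. As $(\T,\F)$ is brick-splitting, $B\in\F$ and $B'\in\T$. Since $\Hom_A(B,B')=0$, Theorem~\ref{thm:A} gives $\Ext^1_A(B,B')=0$.

Let $\omega\in\Ext^1_A(C,K)$ be the class of an almost split sequence. Its images in $\Ext^1_A(C,L')$ and $\Ext^1_A(L,K)$ vanish. So $\omega$ comes from some $\omega'\in\Ext^1_A(C,B')$. The map $\Ext^1_A(L,B')\to\Ext^1_A(L,K)$ is injective, because $\Hom_A(L,L')=0$. Hence $\omega'$ restricts to zero on $L$, and so it comes from $\Ext^1_A(B,B')=0$. This contradicts $\omega\ne0$.
\end{proof}

\subsection{Separating weights}
The next result is Theorem~\ref{thm:E}(2).

\begin{proposition}\label{prop:separate}
If $(\T,\F)$ is brick-splitting, then $\T_\theta\subseteq\T\subseteq\oT_\theta$ for some non-zero weight $\theta$.
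\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, one of $\pm[A]$ works. Let $n\geq2$, and consider the closed convex cones
\[D^+=\{\theta\mid\theta\geq0\text{ on }\T\},\qquad D^-=\{\theta\mid\theta\le0\text{ on }\F\}.\]
They consist of the weights with $\T\subseteq\oT_\theta$ and with $\T_\theta\subseteq\T$, respectively. Suppose that $D^+\cap D^-=0$. By Propositions~\ref{prop:compare} and~\ref{prop:known}(2), every rational weight can be written as
\begin{equation}\label{eq:pm}
\theta=\theta^++\theta^-,\qquad\theta^\pm\in D^\pm\text{ rational},\quad\oT_\theta\subseteq\oT_{\theta^\pm},\quad\oF_\theta\subseteq\oF_{\theta^\pm}.
\end{equation}

The unit vectors of $D^-$ form a non-empty compact set, and for each module $M$ the condition $M\in\oT_\theta$ is closed in $\theta$. By Zorn's lemma, there is a maximal class $\U$ among the classes $\T\cap\oT_\theta$ with $0\ne\theta\in D^-$. Put $\Gamma=\{\theta\in D^-\mid\U\subseteq\oT_\theta\}$. For non-zero $\theta\in\Gamma$, maximality gives $\T_\theta\subseteq\T\cap\oT_\theta=\U$. Hence
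\[\Gamma=\{\theta\mid\theta\ge0\text{ on }\U,\ \theta\le0\text{ on }\U^\perp\}.\]
Let $\xi\neq0$ lie in the relative interior $\Gamma^\circ$. If $M$ lies in $\U$ or $\U^\perp$ and $\xi(M)=0$, then all of $\Gamma$ vanishes on $M$. Using the canonical sequences for $(\U,\U^\perp)$, we deduce that
\begin{equation}\label{eq:int}
\oT_\xi\subseteq\oT_\theta\quad\text{and}\quad\oF_\xi\subseteq\oF_\theta\qquad\text{for all }\theta\in\Gamma.
\end{equation}
In particular, $\oT_\xi$ does not depend on $\xi$, and all of $\Gamma$ vanishes on $\W_\xi$.

\emph{Step 1: we may take $\xi$ integral and rigid.}
Choose rational weights $\theta_m\to\xi$ such that $\theta_m-\xi$ is positive on all simple modules. Then
\begin{equation}\label{eq:chain}
\oT_\xi\subseteq\T_{\theta_m}\subseteq\oT_{\theta_m}\subseteq\oT_{\theta_m^-},
\end{equation}
so $\theta_m^-\in\Gamma$. By \eqref{eq:pm}, the value of $\theta_m^+$ on a simple module lies between $0$ and that of $\theta_m$. So the sequence $\theta_m^+$ is bounded. Let $\sigma\in D^+$ be an accumulation point.

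If $M\in\F_\xi$, then $M\in\F_{\theta_m}$ for large $m$, so $\sigma(M)\le0$. If $M\in\W_\xi$, then $0\le\theta_m^+(M)\le\theta_m(M)\to0$, so $\sigma(M)=0$. Thus $\sigma\le0$ on $\oF_\xi\supseteq\F$, and $\sigma\in D^+\cap D^-=0$.

It follows that $\theta_m^-\to\xi$. For large $m$, the weight $\theta^-_m$ is therefore a non-zero point of $\Gamma^\circ$, and all inclusions in \eqref{eq:chain} are equalities. Hence $\W_{\theta_m}=0$. By \eqref{eq:pm} and Proposition~\ref{prop:known}(3), a positive multiple of $\theta_m^-$ is rigid. We take it as $\xi$.

\emph{Step 2: $\W_\xi=0$.}
Suppose that $\W=\W_\xi$ is non-zero. By Proposition~\ref{prop:known}(4), it is the module category of an algebra of smaller rank. That algebra is not strictly wild, since $\W$ is wide in $\modu A$. The pair $(\U\cap\W,\U^\perp\cap\W)$ is a torsion pair in $\W$, because $\U\subseteq\oT_\xi$. It is brick-splitting, because $\T\cap\W\subseteq\U$ and $\F\subseteq\U^\perp$.

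By induction, some non-zero linear form on $K_0(\W)$ is non-negative on $\U\cap\W$ and non-positive on $\U^\perp\cap\W$. Extend it to a weight $\sigma$. Let $f\in\Hom(\xi)$ be generic. For $t\gg0$, the weight $\theta=\sigma+t\xi$ satisfies $C_f\in\T_\theta$ and $K_f\in\F_\theta$. Hence $\theta\ge0$ on $\T_\xi$ and $\theta\le0$ on $\F_\xi$. For $M\in\U$ we have $M/t_\xi M\in\U\cap\W$, so $\theta(M)\ge0$. Dually, $\theta\le0$ on $\U^\perp$. Thus $\theta\in\Gamma$, although $\theta$ does not vanish on $\W$. This contradicts \eqref{eq:int}.

\emph{Step 3: conclusion.}
Now $\U=\oT_\xi$ is the torsion class of a $2$-term silting complex with cone $\Gamma$. Since $\xi\notin D^+$, we have $\U\subsetneq\T$. By \cite[Theorem 3.1]{DIJ}, some mutation of this complex has a torsion class $\U'$ with $\U\subsetneq\U'\subseteq\T$. The two cones share a facet, of dimension $n-1\geq1$. A non-zero $\theta$ in this facet lies in $D^-$ and satisfies $\U'\subseteq\T\cap\oT_\theta$. This contradicts the maximality of $\U$.
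\end{proof}

\subsection{Newton polytopes and walls of bricks}
Let $A$ be brick-directed, and fix an admissible order and a brick $X$. By \cite[Theorem 4.1]{AI+}, there are brick-splitting torsion pairs $(\T_{\le X},\F_{>X})$ and $(\T_{<X},\F_{\geq X})$, in which each class is generated by the bricks indicated. Since $X$ is a brick, its proper submodules lie in $\F_{>X}$ and its proper quotients lie in $\T_{<X}$. We now prove Theorem~\ref{thm:F}.

\begin{corollary}\label{cor:newton}
Put $h_X(\theta)=\max_{L\subseteq X}\theta(L)$. If $\theta=\theta_1\oplus\dots\oplus\theta_m$ is a canonical decomposition, then $h_X(\theta)=\sum_i\max\{0,\theta_i(X)\}$. Consequently, if $Y$ is a brick with $[Y]=r[X]$, then $\mathrm N(Y)=r\,\mathrm N(X)$ and $\Theta_Y=\Theta_X$.
\end{corollary}

\begin{proof}
Let $\eta$ be indecomposable, and suppose that $X$ lies in neither $\oT_\eta$ nor $\oF_\eta$. Proposition~\ref{prop:compare}, applied to the two torsion pairs above, gives $\F_{>X}\subseteq\oF_\eta$ and $\T_{<X}\subseteq\oT_\eta$. So $\eta\le0$ on the proper submodules of $X$, and $\eta\ge0$ on its proper quotients. Our assumption then forces both $\eta(X)>0$ and $\eta(X)<0$, which is absurd. Therefore $X\in\oT_\eta\cup\oF_\eta$, that is, $h_X(\eta)=\max\{0,\eta(X)\}$.

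For any weight $\sigma$, a submodule $L$ with $L\in\oT_\sigma$ and $X/L\in\oF_\sigma$ attains $h_X(\sigma)$. By Proposition~\ref{prop:known}(2), the submodule $\bar t_\theta X$ thus attains $h_X(\theta)$ and all $h_X(\theta_i)$. This proves the formula.

The formula gives $h_Y=rh_X$ on integral weights, and hence on all weights by homogeneity and continuity. Finally, $h_X$ is the support function of $\mathrm N(X)$, and $\Theta_X=\{\theta\mid\theta(X)=h_X(\theta)=0\}$.
\end{proof}

\begin{corollary}\label{cor:weights}
If $A$ is connected and $n\geq2$, then some non-zero $\theta\in\Theta_X$ is non-negative on $\T_{<X}$ and non-positive on $\F_{>X}$.
\end{corollary}

\begin{proof}
Let $\theta'$ and $\theta''$ be non-zero weights given by Proposition~\ref{prop:separate} for $\T_{\le X}$ and $\T_{<X}$. Both satisfy the two sign conditions, and $\theta'(X)\geq0\geq\theta''(X)$. So some convex combination $\theta$ of them vanishes on $X$. It lies in $\Theta_X$, as the proper submodules of $X$ lie in $\F_{>X}$.

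Suppose that $\theta=0$. Then $\theta''$ is a negative multiple of $\theta'$, so $\theta'$ vanishes on all bricks other than $X$. Hence $X$ is simple and $\theta'(X)\neq0$. By connectedness, some brick of length two has $X$ and another simple module as its composition factors. The weight $\theta'$ does not vanish on it, a contradiction.
\end{proof}

\section{Construction of brick-directed algebras with two brick components}

The examples in this section are twisted trivial extensions of the Kronecker algebra. As in the examples of Liu and Schulz \cite{LS}, their behaviour depends on whether certain scalars are roots of unity.

Let $Q\subseteq k^\times\setminus\{1\}$ be a finite set. The quiver of the algebra $A_Q$ has two arrows $a,b:1\to2$ and, for each $q\in Q$, a loop $\varepsilon_q$ at $1$ and a loop $\varepsilon'_q$ at $2$. All products of two loops are zero, and
\[a\varepsilon_q=\varepsilon'_qa,\qquad b\varepsilon_q=q\,\varepsilon'_qb.\]
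Thus an $A_Q$-module is a Kronecker module $M$ together with homomorphisms $M^{(q)}\to M$, any two of which compose to zero. Here $M^{(q)}$ is obtained from $M$ by replacing $b$ with $qb$. We view Kronecker modules as $A_Q$-modules on which the loops act as zero. For $\lambda\in k\cup\{\infty\}$, let $R_\lambda$ be the simple regular Kronecker module with $b/a=\lambda$.

Let $\Delta_Q$ be the quiver with vertex set $k^\times$ and arrows $\lambda\to q\lambda$ for $q\in Q$, bound by all paths of length two. A finite dimensional representation $V$ of $\Delta_Q$ gives an $A_Q$-module with $\bigoplus_\lambda V_\lambda$ at both vertices, $a=1$, and $b=\lambda$ on $V_\lambda$. This functor is fully faithful.

\begin{lemma}\label{lem:bricks}
The bricks of $A_Q$ are the indecomposable preprojective and preinjective Kronecker modules, the modules $R_0$ and $R_\infty$, and the bricks of $\Delta_Q$. Every brick-cycle consists of bricks of $\Delta_Q$.
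\end{lemma}

\begin{proof}
Divide the indecomposable Kronecker modules into classes. Each preprojective or preinjective one forms its own class, and the regular ones form one further class. The additive closure of each class is wide and invariant under $M\mapsto M^{(q)}$. Order the classes as usual, so that there are no non-zero maps from later to earlier ones. If $U$ lies in an earlier class than $V$, then $\Hom(U,V)\ne0$ unless $(U,V)=(S_2,S_1)$.

Let $M$ be a brick of $A_Q$. As a Kronecker module, it has a canonical filtration by these classes, with the later ones at the bottom. The loops preserve this filtration. Their common cokernel on the top layer and their common kernel on the bottom layer are non-zero, and stay in the respective classes. So $M$ has an indecomposable Kronecker module $U$ from its earliest class as a quotient, and one, say $V$, from its latest class as a submodule.

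Suppose that these classes differ. If $U\neq S_2$, a non-zero map $U\to V$ gives a non-zero nilpotent endomorphism of $M$. If $U=S_2$, then $S_2$ occurs in both the top and the socle of the non-simple module $M$. Both are impossible, so only one class occurs. If it is not the regular class, then $U=V$, and hence $M=U$.

Now let $M$ be regular. Its parts supported at $0$, at $\infty$ and in $k^\times$ are direct summands over $A_Q$, so only one occurs. In the first two cases, $R_0$ or $R_\infty$ is both a quotient and a submodule of $M$, hence equal to $M$. In the third case, we may assume that $a=1$ and that $b$ is invertible, with $b\varepsilon_qb^{-1}=q\varepsilon_q$. The unipotent part of $b$ then commutes with $b$ and with all $\varepsilon_q$. It is an endomorphism of the brick $M$, so it is trivial. Thus $b$ is diagonalizable, and $M$ comes from $\Delta_Q$.

Finally, maps of $A_Q$-modules are maps of Kronecker modules. So a brick-cycle stays in the regular class, and it avoids $R_0$ and $R_\infty$.
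\end{proof}

Theorem~\ref{thm:G} follows from the next proposition, applied to $Q=\{2,3\}$ and to $Q=\{e^{2\pi i/m}\}$.

\begin{proposition}\label{prop:example}
The set of cones $\{\Theta_X\mid X\in\brick A_Q\}$ does not depend on $Q$. Moreover:
\begin{enumerate}
\item If $Q=\{q,q'\}$ with $q,q'$ multiplicatively independent, then $A_Q$ is brick-directed. The variety $\modu(A_Q,(2,2))$ has exactly two brick components, and none of its bricks is stable for any weight.
\item If $Q=\{q\}$ with $q$ of finite order $m\geq2$, then the shortest brick-cycle of $A_Q$ has length $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
A brick that is regular as a Kronecker module is semistable exactly for the weights in $\mathbb R_{\geq0}(1,-1)$. The other bricks do not depend on $Q$. This proves the first claim.

(1) Choose a group homomorphism $h:k^\times\to\mathbb Q$ with $h(q)=h(q')=1$, and call $h(\lambda)$ the height of $\lambda$. Paths of length two vanish in $\Delta_Q$. So a non-simple indecomposable representation has its top in a single height $s$ and its socle in height $s+1$. Give it level $2s+1$, and give a simple representation of height $s$ level $2s$.

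Non-zero maps between indecomposables do not increase the level. So the level is constant along a brick-cycle, and so is the height of the tops: a map that changes this height lowers it by one. The cycle cannot consist of simple representations. It therefore lives on the full subquiver on two heights $s$ and $s+1$. There each vertex has two neighbours, and the underlying graph has no cycle, since $q/q'$ has infinite order. Its finite connected subquivers are thus of Dynkin type $\mathbb A$, and these have no brick-cycles. By Lemma~\ref{lem:bricks}, $A_Q$ is brick-directed.

The bricks of dimension vector $(2,2)$ correspond to the arrows of $\Delta_Q$. Those from the arrows $\lambda\to q\lambda$ form an irreducible set, being the image of $\GL_{(2,2)}\times k^\times$. This set is open, since it consists of the bricks with $\varepsilon_q\ne0$. The same holds for $q'$, and the two sets are disjoint. Their closures are the two brick components. Each of these bricks has a submodule of dimension vector $(1,1)$, so it is not stable.

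(2) Here $\Delta_Q$ is a disjoint union of oriented $m$-cycles. Its bricks are the $R_\lambda$ and the modules $B_\lambda$ with top $R_\lambda$ and socle $R_{q\lambda}$. Up to scalars, the non-zero non-isomorphisms between them are the maps $B_\lambda\to R_\lambda\to B_{\lambda/q}$ and their composites. Hence $B_1\to B_{q^{-1}}\to\dots\to B_{q^{-m}}=B_1$ is a shortest brick-cycle.
\end{proof}

\end{document}
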